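\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf1}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\wt}{\widetilde}

\title{One-dimensional pressureless flow with velocity-dependent forces: comparison of cluster velocities and well-posedness}
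\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the one-dimensional pressureless Euler system is globally well posed under any bounded force that is Lipschitz in the position, the velocity and the phase-space distribution of the gas. Self-gravitation may be added. The initial mass is a probability measure with finite second moment, and the initial velocity is only bounded and measurable. After a truncation, the theorem covers the Euler system with nonlinear $p$-alignment for every $p\ge2$ and every bounded nonnegative Lipschitz kernel. For compactly supported data it also covers the Motsch--Tadmor system and self-propelled swarms.

Solutions are unique under an Oleinik condition and an initial energy inequality. Data at distance $\delta$ produce solutions at distance at most $\delta\exp(C\sqrt{1+\log(1/\delta)})$, and Lipschitz dependence is false in general. The proof starts from the compression inequalities with which Cao, Huang and Tang compare the positions of flows having different clusters. We use them to compare velocities. The resulting estimate loses only the square root of a logarithm, and this loss is sharp.
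\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the pressureless Euler system on the line with an acceleration that depends on the velocity field:
\begin{equation}\label{eq:system}
 \partial_t\rho+\partial_x(\rho u)=0,\qquad
 \partial_t(\rho u)+\partial_x(\rho u^2)
 =\rho\,\bigl[F(x,u,\mu_t)-\kappa\,\sgn*\rho_t\bigr].
\end{equation}
The mass $\rho_t$ is a probability measure, and $\mu_t=(\mathrm{id},u(\cdot,t))_\#\rho_t$ is the joint distribution of position and velocity. The constant $\kappa\ge0$ measures self-gravitation, and $\sgn0=0$. Our hypothesis on $F:\R^2\times\mathcal P_1(\R^2)\to\R$ is
\begin{equation}\label{eq:force}
 |F|\le\Lambda,\qquad
 |F(x,v,\mu)-F(x',v',\mu')|\le\Lambda\bigl(|x-x'|+|v-v'|+W_1(\mu,\mu')\bigr),
\end{equation}
where $W_q$ denotes the Wasserstein distance. Section~\ref{sec:models} replaces \eqref{eq:force} by a local condition.

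Such forces are the basic ingredients of hydrodynamic models of collective motion. Two principal examples are $p$-alignment \cite{HHK,Tad} and the Motsch--Tadmor law \cite{MT}:
\begin{align}
 F(x,v,\mu)&=\int\phi(x-y)\,|w-v|^{p-2}(w-v)\dd\mu(y,w),\label{eq:palign}\\
 F(x,v,\mu)&=\frac{\int\phi(x-y)(w-v)\dd\mu(y,w)}{\int\phi(x-y)\dd\mu(y,w)}.\label{eq:MT}
\end{align}
For $p=2$ and even $\phi$, \eqref{eq:palign} is the Cucker--Smale force.

Smooth solutions of \eqref{eq:system} can break down in finite time. In the sticky continuation, colliding masses form a cluster and take their mean velocity. A small displacement of the data changes the collision times, and it may change which clusters form. Two nearby solutions can therefore have very different velocities at a given instant, and a velocity-dependent force feeds this difference back into the motion. The problem is to show that the continuation nevertheless exists for general data and is determined by them.

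\subsection{Previous work and contribution}

Without a force, global solutions go back to E, Rykov and Sinai \cite{ERS}, who also treat gravitation, and to Brenier and Grenier \cite{BG}. Huang and Wang \cite{HW} obtained uniqueness from an Oleinik condition and an initial energy condition; see also Hynd and Kim \cite{HK}. A nonautonomous system is reduced to this theory in \cite{DMN}. Natile and Savar\'e \cite{NS} described the dynamics in the cone of monotone maps. Brenier, Gangbo, Savar\'e and Westdickenberg \cite{BGSW} extended that description to forces determined by the positions. For such forces a Lipschitz estimate on positions closes by itself.

For the Cucker--Smale force, well-posedness was proved by Ha, Huang and Wang \cite{HHW} for a constant kernel and by Leslie and Tan \cite{LT} for general, possibly weakly singular, kernels. There is now a gradient-flow formulation \cite{Gal}, and there are extensions to Poisson forces \cite{LT2} and to unidirectional flows \cite{AL}. The theory for general kernels rests on a special identity. If $\Phi'=\phi$, the alignment force is the material derivative of $-\Phi*\rho$, so its time integral depends on positions only. This identity is lost for $p\ne2$ and for \eqref{eq:MT}.

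For those models the available results are of a different kind. They include critical thresholds for smooth solutions \cite{TT} and long-time behaviour of solutions whose existence is assumed \cite{Tad,BT}. Weak solutions have been constructed for strongly singular kernels, without uniqueness \cite{CFP}. Flows in which trajectories cross lead to a system with an additional Reynolds stress \cite{CCT}. Weak--strong uniqueness for nonlocal pressureless systems is studied in \cite{GRSW}. To our knowledge, global existence and uniqueness for general data have remained open for \eqref{eq:palign} with $p>2$ and for \eqref{eq:MT}, even with smooth kernels.

Our starting point is the work of Cao, Huang and Tang \cite{CHT} on a force-free system with a nonlinear transport law. They derive compression inequalities for the end portions of each cluster of an arbitrary entropy solution. With these they compare the positions of two flows whose clusters differ. We take from them this method of comparison, and also their passage between Eulerian and Lagrangian solutions.

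The new ingredient is an almost Lipschitz estimate for \emph{velocities}, Theorem~\ref{thm:velocity}. The force-free estimate of \cite{NS} bounds the $L^2$ space--time distance of the velocities by the square root of the initial distance. A H\"older bound of this kind cannot give uniqueness when it is inserted into the force. In a different norm we obtain the modulus $\delta\sqrt{\log(1/\delta)}$, which can. No symmetry, sign or conservation property of $F$ is needed.

\subsection{Main results}

We consider data
\begin{equation}\label{eq:data}
 \rho_0\in\mathcal P_2(\R),\qquad u_0\in L^\infty(\rho_0).
\end{equation}

\begin{definition}[Entropy solution]\label{def:entropy}
An entropy solution on $[0,T]$ is a narrowly continuous curve of probability measures $\rho_t$ starting at $\rho_0$, together with a bounded Borel function $u$, with the following properties.
\begin{enumerate}
\item[(i)] Both equations in \eqref{eq:system} hold against test functions in $C_c^1(\R\times[0,T))$, with initial values $\rho_0$ and $u_0\rho_0$.
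\item[(ii)] For each $s\in(0,T)$ there is $L_s\ge0$ such that, for almost every $t\in(s,T)$,
\begin{equation}\label{eq:OSL}
 u(y,t)-u(x,t)\le L_s(y-x)\qquad\text{for all }x<y.
\end{equation}
\item[(iii)] $\operatorname*{ess\,lim\,sup}_{t\downarrow0}\int u^2\dd\rho_t\le\int u_0^2\dd\rho_0$.
\end{enumerate}
A global entropy solution has these properties for every $T$. Velocities that agree $\rho_t\dd t$-almost everywhere are identified.
\end{definition}

Let $X(\cdot,t)$ be the right-continuous quantile of $\rho_t$, defined for mass labels $a\in(0,1)$. Put $V=u(X,t)$, $X_0=X(0)$ and $V_0=u_0\circ X_0$. Let $\K$ be the cone of nondecreasing functions in $L^2(0,1)$, let $N_\K(X)$ be its normal cone at $X$, and let $P_X$ be conditional expectation given $X$. Finally, set
\[
 \ell(\delta)=1+\log(1/\delta)\qquad(0<\delta\le1).
\]

\begin{theorem}[Global well-posedness]\label{thm:main}
Assume \eqref{eq:force} and $\kappa\ge0$.

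\textup{(a)} For all data \eqref{eq:data}, the system \eqref{eq:system} has exactly one global entropy solution. Its velocity can be chosen so that, for almost every $t$ and all $x<y$,
\begin{equation}\label{eq:sharpOSL}
 u(y,t)-u(x,t)\le\lambda(t)(y-x),\qquad\lambda(t)=t^{-1}+\Lambda+1.
\end{equation}

\textup{(b)} Consider two solutions for which $\|X_0\|_2$, $\|\wt X_0\|_2$, $\|V_0\|_\infty$ and $\|\wt V_0\|_\infty$ are at most $R$. If $\delta\in(0,1]$ and $\|X_0-\wt X_0\|_2+\|V_0-\wt V_0\|_2\le\delta$, then
\begin{equation}\label{eq:stability}
 \sup_{0\le t\le T}W_2(\rho_t,\wt\rho_t)
 +\Bigl\|\int_0^T|V-\wt V|\dd t\Bigr\|_2
 \le\delta\exp\bigl(C\sqrt{\ell(\delta)}\bigr),
\end{equation}
where $C$ depends only on $\Lambda,\kappa,R,T$.

\textup{(c)} Clusters never split. With
\begin{equation}\label{eq:Y}
 Y(t)=V_0+\int_0^tA(s)\dd s,\qquad
 A(a,s)=F\bigl(X(a,s),V(a,s),\mu_s\bigr)-\kappa(2a-1),
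\end{equation}
one has $\partial_tX=V=P_XY$ and $Y-V\in N_\K(X)$ at almost every time.
\end{theorem}

The right-hand side of \eqref{eq:stability} is $O(\delta^\gamma)$ for every $\gamma<1$. The exponent $\gamma=1$ cannot be reached.

\begin{proposition}[Failure of Lipschitz dependence]\label{prop:sharp}
Let $\kappa=0$. There is a force satisfying \eqref{eq:force} with $\Lambda=2$, and a sequence of pairs of data as in Theorem~\ref{thm:main}\textup{(b)} with $R=1$ and $\delta\to0$, such that at time $t=2$
\[
 W_2(\rho_t,\wt\rho_t)\ge\tfrac14\,\delta\sqrt{\ell(\delta)}.
\]
\end{proposition}

\begin{remark}[Scope]
Corollary~\ref{cor:local} applies the theorem to \eqref{eq:palign} for all $p\ge2$ and to \eqref{eq:MT}. Singular kernels and the range $1<p<2$ are not covered. In particular, the result does not contain the weakly singular case of \cite{LT}. We also do not determine the exact modulus between Proposition~\ref{prop:sharp} and \eqref{eq:stability}.
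\end{remark}

\subsection{Construction and proof strategy}

\emph{Compression under a force.} The variable $Y$, used as in \cite{BGSW}, is the initial velocity plus the accumulated acceleration. We show that the velocity of a cluster is at most the mean of $Y$ over any left portion of it, and at least the mean over any right portion. Over a short time step this follows from \eqref{eq:OSL} up to an error. The errors of different steps are orthogonal, so their sum vanishes with the step size.

\emph{A partition adapted to two flows.} Each flow has a nonnegative compression function, which is positive only inside its clusters. We cut the label interval at the zeros of the difference of the two functions. On each resulting interval one of the flows is rigid, and $V-\wt V$ has the same mean as $Y-\wt Y$. It remains to control the relative velocities of pairs of labels that have merged in one flow.

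\emph{Large and small gaps.} For such a pair, the gap in the other flow can grow only at the Oleinik rate. While this gap is large, its decrease dissipates $\|X-\wt X\|_2^2$. While it is small, it has little room to decrease. The second bound must be summed over logarithmically many mass scales. Balancing the two bounds gives the factor $\sqrt\ell$.

\emph{Closing the estimate.} The velocity bound contains a free cutoff parameter. We apply Gronwall's inequality with this parameter fixed and choose it afterwards, as in Yudovich's uniqueness argument \cite{Yud}. The same estimate makes the particle approximations a Cauchy sequence.

Section~\ref{sec:prelim} collects the Lagrangian tools, and Section~\ref{sec:construction} treats particles and the Eulerian reconstruction. Section~\ref{sec:structure} derives the structure of entropy solutions. Section~\ref{sec:stability} proves Theorem~\ref{thm:main}, and Section~\ref{sec:models} contains the applications and Proposition~\ref{prop:sharp}.

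\emph{Notation.} Norms and scalar products refer to the label interval $(0,1)$. A dot denotes a time derivative, and $z_\pm=\max\{\pm z,0\}$.

\section{Lagrangian preliminaries}\label{sec:prelim}

\subsection{Monotone maps and normal cones}

Elements of $\K$ are taken right-continuous. A \emph{fibre} of $X\in\K$ is a maximal nonempty open interval on which $X$ is constant. The operator $P_X$ averages over each fibre and is the identity elsewhere. Its range $\HH_X$ consists of the $L^2$ functions of $X$, or equivalently of the $L^2$ functions that are constant on every fibre. The functions $\zeta(X)$ with $\zeta\in C_c^1(\R)$ are dense in $\HH_X$. If $\rho=X_\#\dd a$, counting the mass on either side of a point gives
\begin{equation}\label{eq:gravity}
 (\sgn*\rho)\circ X=P_X(2a-1).
\end{equation}

The normal cone is the closed convex cone
\[
 N_\K(X)=\{\xi\in L^2:\langle\xi,Z-X\rangle\le0\text{ for all }Z\in\K\}.
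\]
We use the following characterization from \cite{NS}, in the form given in \cite[Lemma~2.3]{CHT}.

\begin{lemma}[Compression form of the normal cone]\label{lem:normal}
Let $X\in\K$, $\xi\in L^2$ and $\Xi(a)=\int_0^a\xi$. Then $\xi\in N_\K(X)$ if and only if $\Xi\ge0$ on $[0,1]$ and $\Xi=0$ at every point of $[0,1]$ outside the fibres of $X$.
\end{lemma}

Three consequences follow directly.
\begin{enumerate}
\item[(N1)] If $\xi\in N_\K(X)$, then $P_X\xi=0$.
\item[(N2)] If each fibre of $X$ lies in a fibre of $X'\in\K$, then $N_\K(X)\subset N_\K(X')$. In this case also $\HH_{X'}\subset\HH_X$.
\item[(N3)] If $m\in L^2$ is nonincreasing, then $m-P_Xm\in N_\K(X)$.
\end{enumerate}

\begin{lemma}[Averaging over short intervals]\label{lem:short}
Let $m\in\K$, and let $\mathscr J$ be a family of disjoint subintervals of $(0,1)$ of length at most $\sigma$. If $m_J$ denotes the mean of $m$ over $J$, then
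\[
 \sum_{J\in\mathscr J}\int_J|m-m_J|\dd a\le6\sqrt\sigma\,\|m\|_2.
\]
\end{lemma}
\begin{proof}
The intervals not contained in $[\sigma,1-\sigma]$ have total length at most $4\sigma$. By Cauchy--Schwarz they contribute at most $4\sqrt\sigma\|m\|_2$. On $[\sigma,1-\sigma]$, monotonicity gives $|m|\le\sigma^{-1/2}\|m\|_2$. The oscillations of $m$ on the remaining intervals therefore sum to at most $2\sigma^{-1/2}\|m\|_2$, and each is multiplied by a length at most $\sigma$.
\end{proof}

\subsection{Driven flows}

\begin{definition}[Driven flow and Lagrangian solution]\label{def:flow}
A \emph{driven flow} on $[0,T]$, with constants $K,L\ge1$, is a pair $X:[0,T]\to\K$, $Y\in C([0,T];L^2)$ with the following properties. First, $\|X(t)\|_2\le K$ and $\|X(t)-X(s)\|_\infty\le K|t-s|$. Second, for almost every $t$ the velocity $V=\dot X$ satisfies
\begin{gather}
 Y(t)-V(t)\in N_\K(X(t)),\label{eq:inclusion}\\
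 V(b,t)-V(a,t)\le\frac Lt\,[X(b,t)-X(a,t)]\qquad\text{for a.e. }a<b.\label{eq:labelOSL}
\end{gather}
Let $X_0\in\K$ and $V_0\in\HH_{X_0}\cap L^\infty$. A driven flow is a \emph{Lagrangian solution} with these data if $X(0)=X_0$ and \eqref{eq:Y} holds with $\mu_s=(X(s),V(s))_\#\dd a$.
\end{definition}

By right continuity in the label, every path $X(a,\cdot)$ is $K$-Lipschitz. Thus $X$ is jointly Borel, and so is $V$ if we set it to zero where the derivative does not exist.

\begin{lemma}[Cluster velocities and gaps]\label{lem:gaps}
A driven flow satisfies $V=P_XY$ at almost every time. For all $a<b$, the gap $g(t)=X(b,t)-X(a,t)$ is such that $t^{-L}g(t)$ is nonincreasing on $(0,T]$. In particular, labels that meet at a positive time stay together.
\end{lemma}
\begin{proof}
If two paths meet at a time in $(0,T)$ where both are differentiable, their gap has a minimum there, so their derivatives agree. Hence $V(t)\in\HH_{X(t)}$ for almost every $t$, and (N1) gives $V=P_XY$. By Fubini's theorem and \eqref{eq:labelOSL}, the monotonicity holds for almost every pair. Right continuity in the labels extends it to all pairs.
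\end{proof}

\section{Sticky particle construction}\label{sec:construction}

\subsection{Particle dynamics and estimates}

Take masses $m_i>0$ with sum one, initially at distinct points $x_1<\dots<x_N$. Between collisions let
\begin{equation}\label{eq:particles}
 \dot x_i=v_i,\qquad
 \dot v_i=F\Bigl(x_i,v_i,\sum_jm_j\delta_{(x_j,v_j)}\Bigr)-\kappa\sum_jm_j\sgn(i-j).
\end{equation}
Particles that meet are replaced by one particle carrying their total mass and momentum. The vector field is Lipschitz and there are fewer than $N$ collision times, so the motion is defined for all $t\ge0$.

\begin{lemma}[Discrete Oleinik estimate]\label{lem:particles}
The particle motion satisfies
\[
 \max_i|v_i(t)|\le\max_i|v_i(0)|+(\Lambda+\kappa)t,\qquad
 v_{i+1}-v_i\le\lambda(t)(x_{i+1}-x_i).
\]
It defines a global entropy solution satisfying \eqref{eq:sharpOSL}.
\end{lemma}
\begin{proof}
The first bound holds because collisions average velocities. For the second, follow one gap $g$ between adjacent particles until it closes, and put $y=\dot g/g$. Gravitation contributes a nonpositive term to $\ddot g$. Hence, between collisions and wherever $y>0$,
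\[
 \dot y\le-y^2+\Lambda(1+y).
\]
The velocities entering a collision are nonincreasing from left to right. Their mean is thus at most the leftmost and at least the rightmost of them. Consequently $y$ can only jump downwards. The function $\lambda$ is a strict supersolution of the differential inequality and tends to $+\infty$ as $t\downarrow0$. Therefore $y\le\lambda$.

Put $\rho_t=\sum_im_i\delta_{x_i}$. Define $u$ by linear interpolation between particles and by constants outside them, so that \eqref{eq:sharpOSL} holds. The weak equations follow from \eqref{eq:particles} and conservation at collisions. The energy is continuous at zero because there is no collision near that time.
\end{proof}

\subsection{Eulerian reconstruction}

The extension formula in the next proof is adapted from \cite[Lemma~3.13]{CHT}.

\begin{proposition}[From Lagrangian to entropy solutions]\label{prop:euler}
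Suppose that a Lagrangian solution satisfies \eqref{eq:labelOSL} with $L/t$ replaced by $\lambda(t)$. Then $\rho_t=X(t)_\#\dd a$ is the mass of an entropy solution satisfying \eqref{eq:sharpOSL}, with $u(X,t)=V$ almost everywhere.
\end{proposition}
\begin{proof}
With the convention that an essential supremum over a null set is $-\infty$, define
\[
 u(x,t)=\max\Bigl\{-K,\ \esssup_{a:\,X(a,t)\ge x}\bigl[V(a,t)-\lambda(t)(X(a,t)-x)\bigr]\Bigr\}.
\]
The essential supremum exceeds a given number exactly when a set of labels, jointly Borel with $(x,t)$, has positive measure. Hence $u$ is Borel. Clearly $|u|\le K$, and $u-\lambda x$ is nonincreasing in $x$. For almost every $t$, the function $V-\lambda X$ is essentially nonincreasing and constant on fibres. Its essential supremum over $\{X\ge X(a,t)\}$ is then its value at $a$, for almost every $a$. Thus $u(X,t)=V$.

For a test function $\varphi$, differentiation of $\int\varphi(X,t)\dd a$ gives the mass equation. Moreover,
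\[
 \frac{\dd}{\dd t}\int\varphi(X,t)Y\dd a
 =\int\bigl[(\varphi_t+V\varphi_x)Y+\varphi A\bigr]\dd a.
\]
The factors multiplying $Y$ and $A$ belong to $\HH_{X(t)}$. We may therefore replace $Y$ by $P_XY=V$ and $A$ by $P_XA$. By \eqref{eq:gravity} this is the momentum equation, with the correct initial term since $Y(0)=V_0$. Finally, $\|V(t)\|_2\le\|Y(t)\|_2\le\|V_0\|_2+(\Lambda+\kappa)t$ gives Definition~\ref{def:entropy}(iii).
\end{proof}

\section{Lagrangian structure of entropy solutions}\label{sec:structure}

In this section $(\rho,u)$ is any entropy solution on $[0,T]$. We let $X$ be its quantile, put $V=u(X,t)$ and $V(0)=V_0$, and define $A$ by \eqref{eq:Y}.

\subsection{Lagrangian representation}

The following proof carries the argument of \cite[Section~4.1]{CHT} over to an equation with a source.

\begin{proposition}[Transport of mass and momentum]\label{prop:lift}
One has $\|X(t)-X(s)\|_\infty\le|t-s|\sup|u|$ on $[0,T]$, and $\dot X=V$ almost everywhere. Fibres present at a positive time do not split. There is a set $\mathcal G\subset(0,T)$ of full measure such that
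\begin{equation}\label{eq:average}
 V(t)=P_{X(t)}\Bigl(V(s)+\int_s^tA\dd r\Bigr)\qquad(s<t\text{ in }\mathcal G),
\end{equation}
and $V(s)\to V_0$ in $L^2$ as $s\downarrow0$ in $\mathcal G$.
\end{proposition}
\begin{proof}
\emph{Mass.} Fix $s>0$. By \eqref{eq:OSL}, any two integral curves of $u$ on $[s,T]$ satisfy
\[
 \frac{\dd}{\dd t}(\gamma_2-\gamma_1)_+\le L_s(\gamma_2-\gamma_1)_+.
\]
Such curves are therefore determined by their starting points, and they remain ordered. Write $\Phi_{s,t}$ for the resulting nondecreasing map on the set of starting points.

The superposition principle \cite[Theorem~8.2.1]{AGS} states that a narrowly continuous probability solution of the continuity equation with a bounded Borel field consists of the time marginals of a probability measure on integral curves. It follows that every narrowly continuous, finite, nonnegative solution $\nu$ of $\partial_t\nu+\partial_x(u\nu)=0$ on $[s,T]$ satisfies
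\begin{equation}\label{eq:push}
 \nu_t=(\Phi_{s,t})_\#\nu_s.
\end{equation}
For $\nu=\rho$, the function $\Phi_{s,t}\circ X(s)$ is nondecreasing and has law $\rho_t$, so it equals $X(t)$ almost everywhere. This gives the Lipschitz bound, the path equation and the absence of splitting at positive times. As $s\downarrow0$, the maps $X(s)$ converge uniformly, and narrow continuity identifies the limit as $X_0$. In particular $X(t)\in\K$.

\emph{Momentum.} The momentum equation provides a narrowly continuous representative $q_t$ of $u\rho_t$, with $q_0=u_0\rho_0$ and $|q_t|\le(\sup|u|)\rho_t$. Choose $\mathcal G$ so that at each of its times $q_t=u\rho_t$, $\dot X=V$, and \eqref{eq:OSL} holds for all rational $s<t$. We also require that Definition~\ref{def:entropy}(iii) hold along $\mathcal G$ as an ordinary upper limit. For $s\in\mathcal G$ set
\[
 q_t'=X(t)_\#\Bigl[\Bigl(V(s)+\int_s^tA\dd r\Bigr)\dd a\Bigr].
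\]
By the chain rule and \eqref{eq:gravity}, both $q$ and $q'$ solve $\partial_tq+\partial_x(uq)=X_\#(A\dd a)$. They agree at time $s$. For large $C$, the family $\nu=C\rho+q-q'$ is nonnegative, and \eqref{eq:push} gives $\nu_t=C\rho_t$. Hence $q=q'$, which is \eqref{eq:average}.

\emph{Initial velocity.} For $\zeta\in C_c^1(\R)$, narrow continuity of $q$ and the Lipschitz bound on $X$ give $\langle V(s),\zeta(X_0)\rangle\to\langle V_0,\zeta(X_0)\rangle$ along $\mathcal G$. Since $V_0\in\HH_{X_0}$, density yields $\langle V(s),V_0\rangle\to\|V_0\|_2^2$. Expanding $\|V(s)-V_0\|_2^2$ and using the initial energy inequality completes the proof.
\end{proof}

\subsection{Compression inequalities under a force}

\begin{theorem}[Compression from an earlier time]\label{thm:compression}
If $s\in\mathcal G\cup\{0\}$, $t\in\mathcal G$ and $s<t$, then
\begin{equation}\label{eq:compression}
 V(s)+\int_s^tA\dd r-V(t)\in N_\K(X(t)).
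\end{equation}
\end{theorem}
\begin{proof}
Since the cone is closed and $V(s)\to V_0$, it is enough to treat $s\in\mathcal G$. Fix $L_*$ such that $V(r)-L_*X(r)$ is nonincreasing for every $r\in\mathcal G\cap[s,t]$. Take a partition $s=t_0<\dots<t_n=t$ in $\mathcal G$, with steps $h_j=t_{j+1}-t_j$. Write $X_j,V_j,P_j,\HH_j$ for the objects at time $t_j$. By \eqref{eq:average}, the left-hand side of \eqref{eq:compression} equals
\[
 \sum_j(I-P_{j+1})\Bigl(V_j+\int_{t_j}^{t_{j+1}}A\dd r\Bigr)
 =\sum_j(I-P_{j+1})m_j+\sum_je_j,
\]
where
\begin{align*}
 m_j&=V_j-L_*X_j-\kappa h_j(2a-1),\\
 e_j&=(I-P_{j+1})\Bigl(L_*(X_j-X_{j+1})+\int_{t_j}^{t_{j+1}}F(X,V,\mu_r)\dd r\Bigr).
\end{align*}
Here we used $(I-P_{j+1})X_{j+1}=0$. Each $m_j$ is nonincreasing, so the first sum lies in $N_\K(X(t))$ by (N3) and (N2).

The spaces $\HH_{X(r)}$ decrease with $r$, and the force at time $r$ is a function of $X(r)$. The expression in parentheses in $e_j$ therefore lies in $\HH_j$. Thus $e_j\in\HH_j\cap\HH_{j+1}^\perp$, and the errors are mutually orthogonal. Consequently,
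\[
 \Bigl\|\sum_je_j\Bigr\|_2^2\le(L_*\sup|u|+\Lambda)^2\sum_jh_j^2.
\]
Letting the mesh tend to zero proves \eqref{eq:compression}.
\end{proof}

In particular, the particle motions of Lemma~\ref{lem:particles} are Lagrangian solutions on $[0,T]$, with $L=1+(\Lambda+1)T$.

\section{Quantitative stability and uniqueness}\label{sec:stability}

Let $(X,Y)$ and $(\wt X,\wt Y)$ be two driven flows with common constants $K,L$. Set
\[
 D=X-\wt X,\qquad B=Y-\wt Y,\qquad
 d(t)=\|D(0)\|_2+\int_0^t\|B(s)\|_2\dd s.
\]
Testing each inclusion \eqref{eq:inclusion} with the other flow gives $\langle D,\dot D\rangle\le\langle D,B\rangle$. This yields the known position estimate \cite{BGSW}
\begin{equation}\label{eq:position}
 \|D(t)\|_2\le d(t).
\end{equation}
Our task is to bound $\dot D=V-\wt V$ by nearly the same quantity.

\subsection{A common partition for flows with different clusters}

At a time when both inclusions hold, define
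\[
 \Xi(a)=\int_0^a(Y-V),\qquad\wt\Xi(a)=\int_0^a(\wt Y-\wt V),\qquad G=\Xi-\wt\Xi.
\]
Let $\mathscr J_t$ be the family of connected components of the open set $\{G\ne0\}$. Let $Q_t$ be the orthogonal projection that averages over each $J\in\mathscr J_t$ and is the identity elsewhere.

\begin{lemma}[Comparison partition]\label{lem:partition}
Each $J\in\mathscr J_t$ lies in a fibre of $X(t)$ or in a fibre of $\wt X(t)$. Moreover,
\begin{equation}\label{eq:Q}
 Q_t\dot D=Q_tB.
\end{equation}
\end{lemma}
\begin{proof}
The continuous function $G$ has one sign on $J$. If it is positive, then $\Xi>\wt\Xi\ge0$ there, and Lemma~\ref{lem:normal} places $J$ in a fibre of $X(t)$. If it is negative, the same argument applies to $\wt X(t)$.

Next, $\partial_aG=B-\dot D$. This function has zero mean on $J$, because $G$ vanishes at both endpoints, including when they are $0$ or $1$. It also vanishes almost everywhere on $\{G=0\}$. This proves \eqref{eq:Q}.
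\end{proof}

For two labels put $z_{ab}(t)=|D(a,t)-D(b,t)|$. This function is Lipschitz in time, and almost everywhere
\begin{equation}\label{eq:zidentities}
 |\dot z_{ab}|=|\dot D(a)-\dot D(b)|,\qquad
 z_{ab}\dot z_{ab}=(D(a)-D(b))(\dot D(a)-\dot D(b)).
\end{equation}
Let $\tau_{ab}\in[0,\infty]$ be the infimum of the positive times at which the labels $a,b$ have the same position in at least one of the two flows.

\begin{lemma}[Pairs merged in one flow]\label{lem:pairs}
If $a,b\in J\in\mathscr J_s$ with $s>0$, then $s\ge\tau_{ab}$. For almost every $s>\tau_{ab}$,
\begin{equation}\label{eq:zgrowth}
 (\dot z_{ab})_+\le\frac Ls\,z_{ab}.
\end{equation}
For all $\theta>0$ and $0<t\le T$,
\begin{equation}\label{eq:smallgap}
 \int_{t/2}^t\one_{\{s\ge\tau_{ab}\}}\one_{\{z_{ab}<\theta\}}(\dot z_{ab})_-\dd s\le2L\theta.
\end{equation}
\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:partition}. If $s>\tau_{ab}$, the labels have met in one flow at some time in $(0,s)$. From that time on they stay together in this flow, and $z_{ab}$ is their gap in the other one. Lemma~\ref{lem:gaps} then gives \eqref{eq:zgrowth}.

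For \eqref{eq:smallgap}, we may assume $t_1=\max\{t/2,\tau_{ab}\}<t$. The function $\zeta=\min\{z_{ab},\theta\}$ has derivative $\one_{\{z_{ab}<\theta\}}\dot z_{ab}$ almost everywhere. Hence
\[
 \int_{t_1}^t(\dot\zeta)_-\dd s
 =\zeta(t_1)-\zeta(t)+\int_{t_1}^t(\dot\zeta)_+\dd s
 \le\theta+L\theta\log2\le2L\theta.\qedhere
\]
\end{proof}

\subsection{Comparison of cluster velocities}

\begin{theorem}[Velocity estimate]\label{thm:velocity}
There is $C=C(K,L,T)$ such that, for all $0<t\le T$ and $0<\eta\le1$,
\begin{equation}\label{eq:velocity}
 \Bigl\|\int_{t/2}^t|V-\wt V|\dd s\Bigr\|_2
 \le C\sqrt{\ell(\eta)}\,d(t)+C\eta\sqrt t.
\end{equation}
\end{theorem}
\begin{proof}
Set $k_s(a,b)=1/|J|$ if $a$ and $b$ lie in the same $J\in\mathscr J_s$, and $k_s(a,b)=0$ otherwise. Since $G$ is continuous in the label and measurable in time, the endpoints of the component containing $a$ are measurable in $(a,s)$. Thus $k$ is jointly measurable. It satisfies $\int k_s\dd b\le1$, and for $f,g\in L^2$,
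\begin{equation}\label{eq:covariance}
 \iint k_s(a,b)(f(a)-f(b))(g(a)-g(b))\dd a\dd b
 =2\langle f-Q_sf,g-Q_sg\rangle.
\end{equation}
Writing $z=z_{ab}$, we deduce from \eqref{eq:position} that
\begin{equation}\label{eq:variance}
 \iint k_sz^2\dd a\dd b\le2d(s)^2.
\end{equation}

\emph{Step 1. Dissipation by closing gaps.} Split $\langle D,\dot D\rangle$ along the range and the kernel of $Q_s$. By \eqref{eq:Q}, \eqref{eq:zidentities} and \eqref{eq:covariance},
\[
 \frac{\dd}{\dd s}\|D\|_2^2=2\langle Q_sD,Q_sB\rangle+\iint k_s\,z\dot z\dd a\dd b.
\]
The scalar-product term is at most $2d\,\dot d$. By Lemma~\ref{lem:pairs}, the bound \eqref{eq:zgrowth} holds almost everywhere on $\{k\ne0\}$. With \eqref{eq:variance} this gives
\[
 \iint k_s\,z(\dot z)_-\dd a\dd b
 \le\frac{2L}s\,d^2+\frac{\dd}{\dd s}\bigl(d^2-\|D\|_2^2\bigr).
\]
Integrate over $(t/2,t)$ and use \eqref{eq:position}. We obtain
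\begin{equation}\label{eq:S}
 \int_0^1S(a)\dd a\le3L\,d(t)^2,\qquad
 S(a):=\int_{t/2}^t\!\int_0^1k_s\,z(\dot z)_-\dd b\dd s.
\end{equation}

\emph{Step 2. Decomposition of the velocity difference.} Put $\sigma=\eta^4$. Call $J\in\mathscr J_s$ short if $|J|\le\sigma$, and long otherwise. Let $\omega=|\dot D-Q_s\dot D|$ on the short intervals and $\omega=0$ elsewhere. Let $k_s^\sigma$ be the part of $k_s$ coming from the long intervals. By \eqref{eq:Q} and \eqref{eq:zidentities},
\begin{equation}\label{eq:split}
 |\dot D|\le|Q_sB|+\omega+\int_0^1k_s(\dot z)_+\dd b+\int_0^1k_s^\sigma(\dot z)_-\dd b.
\end{equation}
The $L^2$ norm of the first term is at most $\dot d(s)$. That of the third is at most $\sqrt2\,L\,d(s)/s$, by \eqref{eq:zgrowth}, Jensen's inequality and \eqref{eq:variance}.

For the second term, \eqref{eq:labelOSL} shows that
\[
 V=\frac LsX-\Bigl(\frac LsX-V\Bigr)
\]
is a difference of two elements of $\K$ with norms at most $C/s$. The same holds for $\wt V$. Lemma~\ref{lem:short} gives $\|\omega\|_1\le C\eta^2/s$. Since $\omega\le4K$, it follows that $\|\omega\|_2\le C\eta/\sqrt s$. By Minkowski's inequality, the first three terms in \eqref{eq:split} contribute at most $Cd(t)+C\eta\sqrt t$ to \eqref{eq:velocity}.

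\emph{Step 3. Balancing large and small gaps.} It remains to estimate
\[
 H(a)=\int_{t/2}^t\!\int_0^1k_s^\sigma(\dot z)_-\dd b\dd s.
\]
A long interval containing $a$ and $b$ has length at least $\max\{|a-b|,\sigma\}$. Therefore
\[
 k_s^\sigma(a,b)\le\frac{\one_{\{s\ge\tau_{ab}\}}}{\max\{|a-b|,\sigma\}},
 \qquad
 \int_0^1\frac{\dd b}{\max\{|a-b|,\sigma\}}\le2\ell(\sigma)\le8\ell(\eta).
\]
Fix $a$ and $\theta>0$. The part of $H(a)$ on which $z\ge\theta$ is at most $S(a)/\theta$. On the part where $z<\theta$, use the bound on $k^\sigma$ and integrate first in time by means of \eqref{eq:smallgap}. This yields
\[
 H(a)\le\frac{S(a)}\theta+16L\,\ell(\eta)\,\theta.
\]
We minimize over $\theta$, separately for each label, to find $H(a)^2\le64L\,\ell(\eta)S(a)$. By \eqref{eq:S}, $\|H\|_2\le14L\sqrt{\ell(\eta)}\,d(t)$. This proves \eqref{eq:velocity}.
\end{proof}

\subsection{The stability estimate and well-posedness}

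\begin{proposition}[Stability of Lagrangian solutions]\label{prop:stability}
Consider two Lagrangian solutions with constants $K,L$ whose data satisfy $\|X_0-\wt X_0\|_2+\|V_0-\wt V_0\|_2\le\delta$, where $\delta\in(0,1]$. Then \eqref{eq:stability} holds with $C=C(K,L,T,\Lambda)$. In particular, a Lagrangian solution is determined by its data.
\end{proposition}
\begin{proof}
Introduce the nondecreasing function
\[
 E(t)=\Bigl\|\int_0^t|V-\wt V|\dd s\Bigr\|_2.
\]
Then $\|D(t)\|_2\le\delta+E(t)$. Coupling by labels gives $W_1(\mu_s,\wt\mu_s)\le\|D\|_1+\|\dot D\|_1$, and Fubini's theorem gives $\int_0^t\|\dot D\|_1\dd s\le E(t)$. The gravitational terms cancel in $B$. Thus \eqref{eq:force} and \eqref{eq:Y} imply
\begin{equation}\label{eq:B}
 \|B(t)\|_2\le C(\delta+E(t)).
\end{equation}
Since $E$ is nondecreasing, it follows that
\[
 d(2^{-j}t)\le C\delta+C2^{-j}\int_0^tE\dd s\qquad(j\ge0).
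\]

Apply Theorem~\ref{thm:velocity} with $\eta=\delta$ at each time $2^{-j}t$ exceeding $\delta$. There are at most $C\ell(\delta)$ such times. The initial interval left uncovered has length at most $\delta$, and $|\dot D|\le2K$ on it. Summation gives
\[
 E(t)\le C\ell(\delta)^{3/2}\delta+C\sqrt{\ell(\delta)}\int_0^tE\dd s.
\]
By Gronwall's inequality, $E(T)\le C\ell(\delta)^{3/2}\delta\exp(CT\sqrt{\ell(\delta)})$. Also $W_2(\rho_t,\wt\rho_t)=\|D(t)\|_2\le\delta+E(T)$. As $\ell\ge1$, the prefactors can be absorbed into the exponential, which proves \eqref{eq:stability}. For equal data, let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence.} Fix $T$. Let $X_0^N$ be the average of $X_0$ over $N$ equal label intervals, and put $V_0^N=P_{X_0^N}V_0$. Then $X_0^N\to X_0$ in $L^2$. For $\zeta\in C_c^1(\R)$, the best approximation property of the projection gives
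\[
 \|V_0^N-V_0\|_2\le\|\zeta(X_0)-V_0\|_2+\operatorname{Lip}(\zeta)\|X_0^N-X_0\|_2.
\]
Hence $V_0^N\to V_0$ as well. These data describe finitely many particles. By Lemma~\ref{lem:particles} and Theorem~\ref{thm:compression}, their motions are Lagrangian solutions with constants $K,L$ depending only on $\Lambda,\kappa,T$ and on bounds for $\|X_0\|_2$ and $\|V_0\|_\infty$.

By Proposition~\ref{prop:stability} and \eqref{eq:B}, the sequences $X^N$ and $Y^N$ converge in $C([0,T];L^2)$. The velocities $V^N$ converge in space--time $L^1$. Being uniformly bounded, they also converge in space--time $L^2$, and along a subsequence in $L^2(0,1)$ for almost every time. The relations \eqref{eq:Y}, \eqref{eq:inclusion} and the Oleinik bound with coefficient $\lambda(t)$ pass to these strong limits. The limit is a Lagrangian solution, and Proposition~\ref{prop:euler} makes it an entropy solution satisfying \eqref{eq:sharpOSL}.

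\emph{Uniqueness.} Let $X$ be the quantile of any entropy solution with the given data, and take $s\in\mathcal G$. By Proposition~\ref{prop:lift} and Theorem~\ref{thm:compression}, $X(s+\cdot)$ is a Lagrangian solution with data $(X(s),V(s))$ and $L=1+L_sT$. By Proposition~\ref{prop:stability} it coincides with the solution just constructed from those data. It therefore satisfies the Oleinik bound at almost every $t>s$ with coefficient $\lambda(t-s)$.

Letting $s\downarrow0$ along a sequence in $\mathcal G$, we obtain \eqref{eq:labelOSL} with $L=1+(\Lambda+1)T$. Together with \eqref{eq:compression} for $s=0$, this shows that $X$ is a Lagrangian solution with data $(X_0,V_0)$. It is thus the constructed one. This determines $\rho$, and determines $u$ almost everywhere for $\rho_t\dd t$. Solutions on different time intervals agree, so they define a global solution. This proves (a).

\emph{Stability and clusters.} Part (b) is Proposition~\ref{prop:stability}. The identities in (c), and the absence of splitting at positive times, follow from Lemma~\ref{lem:gaps}. A compact subinterval of a fibre of $X_0$ belongs to a single initial particle for all large $N$. Initial clusters therefore do not split either.
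\end{proof}

\section{Alignment models and sharpness}\label{sec:models}

\subsection{Locally Lipschitz forces}

We use one of two families of phase-space regions: either $\Omega_r=\R\times[-r,r]$ for all $r>0$, or $\Omega_r=[-r,r]^2$ for all $r>0$.

\begin{corollary}[Localization]\label{cor:local}
Suppose that for each $r$ the bounds \eqref{eq:force} hold, with a constant $\Lambda_r$, for points in $\Omega_r$ and measures supported in $\Omega_r$. Suppose also that, for such arguments and a fixed $c\ge0$,
\begin{equation}\label{eq:growth}
 F(x,r,\mu)\le c(1+r),\qquad F(x,-r,\mu)\ge-c(1+r).
\end{equation}
Then all data \eqref{eq:data} with $\mu_0$ supported in some $\Omega_{r_0}$ have a unique global entropy solution. Parts \textup{(b)} and \textup{(c)} of Theorem~\ref{thm:main} hold, with $C$ depending on $F,\kappa,R,r_0,T$.
\end{corollary}
\begin{proof}
Let $\dot r=(c+\kappa+2)(1+r)$ and $r(0)=r_0+1$. Choose $r_*\ge r(T)$, and let $\pi$ be the nearest-point projection onto $\Omega_{r_*}$. The truncated force $F(\pi(x,v),\pi_\#\mu)$ satisfies \eqref{eq:force}.

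The particle approximations for this force start in $\Omega_{r_0}$. We claim that they stay in the interior of $\Omega_{r(t)}$. Collisions preserve this convex open set. At a first contact with its boundary, the outward phase-space speed of the touching particle would be at most $\max\{r,c(1+r)+\kappa\}<\dot r$, which is impossible. The limit is therefore supported in $\Omega_{r(t)}$ and solves the original system.

Conversely, an entropy solution has bounded velocity on $[0,T]$. The first step of the proof of Proposition~\ref{prop:lift}, which does not involve the force, bounds its displacement. So any two entropy solutions solve the same truncated problem when $r_*$ is large, and Theorem~\ref{thm:main} applies.
\end{proof}

An integral $\int h\dd\mu$ with Lipschitz $h$ is Lipschitz for $W_1$. The corollary thus applies to the following models.
\begin{enumerate}
\item[(1)] \emph{Nonlinear alignment.} Take \eqref{eq:palign} with $p\ge2$ and $\phi\ge0$ bounded and Lipschitz, not necessarily even. The hypotheses hold on the strips with $c=0$, so all data \eqref{eq:data} are allowed. The power may be replaced by any locally Lipschitz $\Psi(w-v)$ with $z\Psi(z)\ge0$.
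\item[(2)] \emph{The Motsch--Tadmor system.} Take \eqref{eq:MT} with $\phi>0$ locally Lipschitz, and let $\rho_0$ have compact support. The denominator is bounded below on each square, and again $c=0$.
\item[(3)] \emph{Self-propelled swarms} \cite{CDMBC}. Take $F=(\alpha-\beta v^2)v-\int U'(x-y)\dd\mu(y,w)$ with $\alpha,\beta\ge0$ and $U'$ Lipschitz, and let $\rho_0$ have compact support. The hypotheses hold on the squares.
\end{enumerate}

\begin{corollary}[Rate of particle approximation]\label{cor:rate}
In the setting of Theorem~\ref{thm:main} or Corollary~\ref{cor:local}, let $\rho_0$ have compact support and let $u_0$ have finite pointwise variation. There are sticky particle solutions $\rho^N$ with at most $N$ particles such that
\[
 \sup_{0\le t\le T}W_2(\rho_t^N,\rho_t)\le N^{-1}\exp\bigl(C\sqrt{\log N}\bigr)
 \qquad\text{for all large }N.
\]
\end{corollary}
\begin{proof}
Divide the convex hull of the support into at most $N$ intervals, possibly single points, on each of which the increasing function $x+\operatorname{Var}(u_0;(-\infty,x])$ oscillates by at most $C/N$. Place the mass and momentum of each interval at its centre of mass. The resulting $X_0^N,V_0^N$ differ from $X_0,V_0$ by at most $C/N$ almost everywhere. Now apply \eqref{eq:stability}.
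\end{proof}

The power $N^{-1}$ cannot be improved, since it is the best possible order for approximating a uniform initial density by $N$ atoms.

\subsection{A cascade of collisions}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $\mathcal C=\{\sum_{k\ge1}\pm4^{-k}\}$, where all choices of signs are allowed. With $\overline w=\int w\dd\mu$, define
\[
 F(x,v,\mu)=\int\min\{1,\dist(w-\overline w,\mathcal C)\}\dd\mu(y,w).
\]
This force satisfies \eqref{eq:force} with $\Lambda=2$. It acts equally on all particles and is unchanged by a common shift of their velocities.

Let $r_k(a)$ be $-1$ or $1$ according as the $k$th binary digit of $a$ is $0$ or $1$. For times $1\ge t_1\ge\dots\ge t_n>0$, put
\[
 Z(a,t)=\sum_{k=1}^n(t_k-t)_+4^{-k}r_k(a).
\]
When exactly $m$ coefficients are nonzero, each of them exceeds the sum of its successors. Thus $Z(t)$ describes $2^m$ ordered, distinct particles. At a collision, the terms that disappear have zero mean on the merged label intervals, so momentum is conserved. Hence $Z$ is a force-free sticky motion with zero mean velocity.

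At this stage the velocities have the form $\sum_{k\le m}\pm4^{-k}$. Distinct numbers of this form are at least $2\cdot4^{-m}$ apart, and $\mathcal C$ is the union of the translates of $4^{-m}\mathcal C$ by them. The smallest and largest moduli in $\mathcal C$ are $1/6$ and $1/3$. Each velocity is therefore at distance $4^{-m}/6$ from $\mathcal C$. It follows that $X=Z+c(t)$ is the sticky motion for $F$, where $c(0)=\dot c(0)=0$ and
\[
 \ddot c(t)=\frac{4^{-m}}6=\frac{4^{-n}}6+\frac12\sum_{k=1}^n4^{-k}\one_{\{t\ge t_k\}}.
\]

Compare the choices $t_k=1$ and $\wt t_k=1-4^kh$, where $h=4^{-n}/2$. The initial velocities agree as functions of the label. Since the $r_k$ are orthonormal, the initial distance is $\delta=h\sqrt n$, and $\ell(\delta)\le4n$. The difference $\ddot{\wt c}-\ddot c$ is nonnegative, is supported in $[1/2,1]$, and has integral $nh/2$. At time $t=2$ each solution is a single particle, so
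\[
 W_2(\rho_t,\wt\rho_t)=\int_{1/2}^1(2-s)(\ddot{\wt c}-\ddot c)\dd s
 \ge\frac{nh}2\ge\frac14\,\delta\sqrt{\ell(\delta)}.\qedhere
\]
\end{proof}

\begin{remark}[Sharpness of the velocity estimate]
The motions $Z$ and $\wt Z$ above are driven flows with the same constant $Y$, so $d(t)=\delta$. Since the distance to $\mathcal C$ is $1$-Lipschitz,
\[
 \Bigl\|\int_{1/2}^1|\dot Z-\dot{\wt Z}|\dd s\Bigr\|_2
 \ge\int_{1/2}^1(\ddot{\wt c}-\ddot c)\dd s\ge\frac14\,\delta\sqrt{\ell(\delta)}.
\]
Thus \eqref{eq:velocity} with $\eta=\delta$ is optimal up to the constant, even without a force.
\end{remark}

\end{document}
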